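\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tw}[1]{{}^{\tau}\!#1}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Gonalities of Shimura curves over function fields]{Theta functions and gonalities of Shimura curves over function fields}
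\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a global function field with constant field $\F_q$ and a place $\infty$ of degree one. We study the geometric gonality of the Shimura curves attached to quaternion division algebras over $F$ split at $\infty$. If $F$ has positive genus, we prove that such a curve of genus $g$ without elliptic points has gonality between $(1-25/q)(g-1)/(q-1)$ and $(g-1)/(q-1)$, for every discriminant and every level. The maps giving the upper bound are ratios of non-abelian theta functions. Over $\F_q(T)$ we obtain the same estimate at principal level, and we determine the gonality of $X_0^D(N)$ up to a factor $2+O(1/q)$. When $\deg(DN)$ is odd, we determine the gonality of the Atkin--Lehner quotient $X_0^D(N)/\langle w_{DN}\rangle$ up to a factor $1+O(q^{-1/2})$.
\end{abstract}

\maketitle

\section{Introduction}

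In \cite{MPSS}, Mercuri--Padurariu--Saia--Stirpe use point counts over finite fields to bound the gonalities of the Shimura curves $X_0^D(N)$ over $\Q$, and they come close to a full list of the tetragonal ones. Behind such lists stands the question of how large the gonality of a Shimura curve of genus $g$ really is. For these curves the geometric gonality lies between Abramovich's bound $\frac{975}{8192}(g-1)$ (see \cite{Abr96,MPSS}) and the bound $(g+3)/2$ that holds for every curve. The right constant is not known.

The same question arises for the Shimura curves over function fields constructed by Laumon--Rapoport--Stuhler \cite{LRS93}. Over $\F_q(T)$, Papikian showed that their reductions attain the Drinfeld--Vl\u{a}du\c{t} bound \cite{Pap09a}, and he studied the hyperelliptic ones \cite{Pap09b}. The spectral inequalities for graphs of Cornelissen--Kato--Kool \cite{CKK15} and Amini--Kool \cite{AK16} give lower bounds on the gonality that are linear in $g$ for fixed $q$. We know of no earlier upper bound of the same order in $q$ that holds for all discriminants.

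In this work we answer the question over function fields of positive genus, asymptotically in the size of the constant field and uniformly in the field, the discriminant and the level. We also answer it for two natural families over $\F_q(T)$.

Let $C$ be a smooth, projective, geometrically connected curve over $\F_q$ with function field $F$. Fix $\infty\in C(\F_q)$ and let $A$ be the ring of functions regular away from $\infty$. Let $B$ be a quaternion division algebra over $F$ that is split at $\infty$, with discriminant $D\subset A$, and let $\cO$ be a maximal $A$-order in $B$. The group $\Gamma(1)=\cO^\times/\F_q^\times$ is a cocompact lattice in $\mathrm{PGL}_2(F_\infty)$. Each subgroup $\Delta\leq B^\times/F^\times$ commensurable with $\Gamma(1)$ gives a projective curve $X_\Delta=\Delta\backslash\Omega$, where $\Omega$ is Drinfeld's half plane. We write $\gamma(X)$ for the geometric gonality of a curve $X$, and we set
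\[
\nu(\Delta)=\frac{g(X_{\Delta'})-1}{(q-1)\,[\Delta:\Delta']},\qquad
c_q=\max\left\{\frac1{18},\,1-\frac{25}{q}\right\},
\]
where $\Delta'$ is any torsion-free subgroup of finite index in $\Delta$. We call an element of $B^\times/F^\times$ \emph{odd} if its reduced norm has odd valuation at $\infty$.

\begin{theorem}\label{thm:main}
Suppose that $C$ has positive genus, and let $\Gamma\leq\Gamma(1)$ be a congruence subgroup.
\begin{enumerate}
\item We have
\[ c_q\,\nu(\Gamma)\leq\gamma(X_\Gamma)\leq\nu(\Gamma). \]
\item If $\Delta\leq B^\times/F^\times$ contains $\Gamma$ with index $2$ and contains an odd element, then
\[ \left(1-\frac5{\sqrt q}\right)2\nu(\Delta)\leq\gamma(X_\Delta)\leq 2\nu(\Delta). \]
\end{enumerate}
\end{theorem}

\begin{remark}
If some prime dividing $D$ has even degree, then $\F_{q^2}$ does not embed in $B$, so $\Gamma(1)$ is torsion-free. Part~(1) then says that a curve $X_\Gamma$ of genus $g$ satisfies
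\[ \left(1-\frac{25}q\right)\frac{g-1}{q-1}\leq\gamma(X_\Gamma)\leq\frac{g-1}{q-1}. \]
For $q\geq3$, none of these curves has the gonality of a general curve of genus $g$.
\end{remark}

Over the rational function field we have the direct analogues of the curves of \cite{MPSS}: the curves $X_0^D(N)=X_{\Gamma_0(N)}$ and their Atkin--Lehner quotients $X_0^D(N)^+=X_0^D(N)/\langle w_{DN}\rangle$. These, and the principal congruence subgroups $\Gamma(I)$, are defined in Section~\ref{sec:curves}.

\begin{theorem}\label{thm:rational}
Suppose that $A=\F_q[T]$. Let $N$ be a squarefree ideal prime to $D$ with $\deg(DN)\geq3$, and put $\nu_0=\nu(\Gamma_0(N))$.
\begin{enumerate}
\item For every nonzero ideal $I\neq A$ prime to $D$, we have
\[ c_q\,\nu(\Gamma(I))\leq\gamma(X_{\Gamma(I)})\leq\nu(\Gamma(I)). \]
\item We have $c_q\,\nu_0\leq\gamma(X_0^D(N))\leq2\nu_0$.
\item If $\deg(DN)$ is odd, then
\[ \left(1-\frac5{\sqrt q}\right)\nu_0\leq\gamma(X_0^D(N)^+)\leq\nu_0. \]
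\end{enumerate}
\end{theorem}

\begin{remark}
We do not remove the factor $2$ in Part~(2). As in \cite{MPSS}, we only treat division algebras, so the Drinfeld modular curves are not covered. Our upper bounds use the product of $C$ with the Shimura curve. This has no counterpart over $\Q$, and the question remains open there.
\end{remark}

The upper bounds come from vector bundles. A Shimura curve $Y$ with enough level structure parameterizes bundles of rank two on $C$. These bundles nearly agree with their own Frobenius pullbacks, and this forces their theta divisors on $Y$ to have degree $(g(Y)-1)/(q-1)$. The main point is to show that no theta function vanishes identically on $Y$ (Proposition~\ref{prop:natural}). This is a generic version, valid for all twists, of Drinfeld's vanishing lemma for elliptic sheaves \cite{Dri77}. Theta divisors of vector bundles are classical; see for example \cite{Ray82}.

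The lower bounds come from the Ramanujan property of the dual graph of $Y$ at $\infty$, as in \cite{CKK15,AK16}. To reach the right constant we count vertices and cut edges together, in the spirit of \cite{HJJS22}. The two bounds meet because $(g(Y)-1)/(q-1)$ is also the number of vertices of each color in this bipartite graph.

Section~\ref{sec:curves} recalls the facts that we need about Shimura curves. Section~\ref{sec:gon} proves the lower bounds. In Section~\ref{sec:bundles} we study the vector bundles, and in Section~\ref{sec:maps} we use them to construct maps of low degree. Section~\ref{sec:examples} gives a table of examples.

\section{Shimura curves over function fields}\label{sec:curves}

Let $k$ be the completion of an algebraic closure of $F_\infty$. We regard $\Omega=\P^1\smallsetminus\P^1(F_\infty)$ as a Berkovich space over $k$, and each $X_\Delta$ as a curve over $k$.

For a nonzero ideal $I\subset A$, let $\Gamma(I)$ be the image in $\Gamma(1)$ of the units congruent to $1$ modulo $I\cO$. A \emph{congruence subgroup} is a subgroup of $\Gamma(1)$ containing some $\Gamma(I)$. If $I\ne A$, then $\Gamma(I)$ is torsion-free, because it is residually a $p$-group and a division algebra of characteristic $p$ has no unit of order $p$.

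For a squarefree ideal $N$ prime to $D$, identify $\cO/N\cO$ with $M_2(A/N)$. Let $\mathfrak b\subset\cO$ be the right ideal of elements whose second row vanishes modulo $N$. The elements of $\cO$ that preserve $\mathfrak b$ under left multiplication form an Eichler order $\cO_N$, and we put $\Gamma_0(N)=\cO_N^\times/\F_q^\times$.

\subsection{Quotient graphs}

The space $\Omega$ contains the $(q+1)$-regular Bruhat--Tits tree $\mathcal T$, whose vertices fall into two colors. An element of $B^\times/F^\times$ exchanges the colors exactly when it is odd. In particular, $\Gamma(1)$ preserves them.

\begin{proposition}\label{prop:graph}
Let $\Gamma$ be a torsion-free congruence subgroup. Then $\Gamma\backslash\mathcal T$ is a connected bipartite $(q+1)$-regular graph, embedded in $X_\Gamma^{\mathrm{an}}$, with $\nu(\Gamma)$ vertices of each color. Its adjacency eigenvalues other than $\pm(q+1)$ have absolute value at most $2\sqrt q$.
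\end{proposition}

\begin{proof}
The graph is a skeleton of the Mumford curve $X_\Gamma$, so its first Betti number is $g(X_\Gamma)$ \cite[Chapter~4]{Ber90}. With $h$ vertices of each color it has $(q+1)h$ edges, so $g(X_\Gamma)-1=(q-1)h$. The eigenvalue bound is the usual consequence of the Jacquet--Langlands correspondence and the Ramanujan--Petersson conjecture for $\mathrm{GL}_2$ over $F$, proved in \cite{Dri88}; see \cite{Mor94,LSV05}.
\end{proof}

\subsection{$\cD$-elliptic sheaves and the Atkin--Lehner involution}

Extend $\cO$ to a sheaf of maximal orders $\cD$ on $C$. Let $o\in C(k)$ be the point given by the inclusion $F\subset k$. For a $k$-scheme $S$, we write $C\times S$ for the product over $\F_q$, which is also $C_k\times_kS$. We let $\Frob$ be the absolute $q$-power Frobenius of $S$, and we write $\tw{\cE}$ for the pullback of a sheaf $\cE$ along $\tau=\mathrm{id}_C\times\Frob$.

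\begin{definition}
A \emph{$\cD$-elliptic sheaf} over $S$ is a sequence $(\cE_i)_{i\in\Z}$ of vector bundles of rank $4$ on $C\times S$ with a right action of $\cD$, together with commuting $\cD$-linear injections
\[ j\colon\cE_{i-1}\to\cE_i,\qquad t\colon\tw{\cE_{i-1}}\to\cE_i, \]
subject to the following conditions:
\begin{itemize}
\item the map $j^2$ identifies $\cE_{i-2}$ with $\cE_i(-\infty)$;
\item the cokernel of $j$ is a vector bundle of rank $2$ on $\infty\times S$;
\item the cokernel of $t$ is a vector bundle of rank $2$ on $o\times S$.
\end{itemize}
A \emph{level $I$ structure} is a $\cD$-linear isomorphism $\iota\colon(\cO/I\cO)\otimes_{\F_q}\cO_S\to\cE_i/I\cE_i$, compatible with $j$, such that $t\circ\tw{\iota}=\iota$.
\end{definition}

\begin{theorem}[{\cite[\S\S4--7]{LRS93}, \cite[\S4]{BS97}, \cite{Hau05}}]\label{thm:moduli}
Let $I\neq A$ be a nonzero ideal prime to $D$. The $\cD$-elliptic sheaves with level $I$ structure, taken up to a shift of the index, have a fine moduli space, which is a smooth projective curve over $k$. The curve $X_{\Gamma(I)}$ is one of its connected components, and this identification is compatible with Hecke correspondences. In particular, $\cO^\times$ acts on $X_{\Gamma(I)}$ by changing the level structure.
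\end{theorem}

If $N$ divides $I$, let $\cE_i^N\subset\cE_i$ be the preimage of $\iota((\mathfrak b/I\cO)\otimes\cO_S)$. The action of $\Gamma_0(N)$ preserves the isomorphism class of the pair $\cE_\bullet\supset\cE^N_\bullet$.

When $A=\F_q[T]$, the two-sided ideal of $\cO_N$ with square $DN\cO_N$ is principal. A generator induces the Atkin--Lehner involution $w_{DN}$ of $X_0^D(N)$, and it is odd exactly when $\deg(DN)$ is odd. Let $\mathfrak D\subset\cD$ be the product of the radicals at the primes dividing $D$. As a Hecke correspondence, $w_{DN}$ acts on pairs by
\begin{equation}\label{eq:AL}
(\cE_\bullet\supset\cE_\bullet^N)\longmapsto(\cE_\bullet^N\mathfrak D\supset N\cE_\bullet\mathfrak D),
\end{equation}
up to a shift of the index.

\section{Gonalities}\label{sec:gon}

\subsection{Basic properties}

The gonality $\gamma(X)$ of a curve $X$ over $k$ is the least degree of a nonconstant map $X\to\P^1_k$. For a nonconstant map $X\to X'$ of degree $e$, we have
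\begin{equation}\label{eq:cover}
\gamma(X')\leq\gamma(X)\leq e\,\gamma(X')
\end{equation}
by \cite[Proposition~A.1]{Poo07}. Since $\nu(\Delta')=[\Delta:\Delta']\,\nu(\Delta)$ for $\Delta'\leq\Delta$, the ratio $\gamma(X_\Delta)/\nu(\Delta)$ does not increase when we pass to a subgroup of finite index.

\subsection{Gonalities and the quotient graph}

\begin{proposition}\label{prop:lower}
Let $\Gamma$ be a torsion-free congruence subgroup, put $h=\nu(\Gamma)$, and let $f\colon X_\Gamma\to\P^1_k$ be a map of degree $d\geq1$.
\begin{enumerate}
\item We have $d\geq c_qh$.
\item If $f$ is invariant under an odd element that normalizes $\Gamma$, then $d\geq2h(1-5/\sqrt q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Restricting $f$ gives a continuous map from the graph $\Gamma\backslash\mathcal T$ to the Berkovich projective line, with at most $d$ points in each fiber. The images of the $2h$ vertices span a finite tree in that line. Choose a point $\xi$ of this tree such that each branch at $\xi$ receives at most $h$ vertices.

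Let $V_0$ be the set of vertices mapping to $\xi$. Let $V_1,V_2,\dots$ be the sets mapping into the various branches, and let $U$ be their union. Let $e_\times$ be the number of edges joining some $V_i$ to some $V_j$ with $i>j\geq1$. Each such edge has a preimage of $\xi$ in its interior, so
\begin{equation}\label{eq:fiber}
|V_0|+e_\times\leq d.
\end{equation}

For $i\geq1$, let $\partial V_i$ be the set of edges with exactly one end in $V_i$. A point of the $i$th branch that is close enough to $\xi$ separates $f(V_i)$ from the images of all other vertices. Each edge of $\partial V_i$ has a preimage of this point in its interior, so $|\partial V_i|\leq d$. By Proposition~\ref{prop:graph}, the graph has spectral gap at least $\eta=(\sqrt q-1)^2$. Since $V_i$ contains at most half of the vertices, we get
\begin{equation}\label{eq:boundary}
\tfrac12\eta\,|V_i|\leq|\partial V_i|\leq d.
\end{equation}
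Summing the first inequality over $i$ and using \eqref{eq:fiber} gives
\[ \tfrac12\eta\,|U|\leq(q+1)|V_0|+2e_\times\leq(q+1)d. \]
Hence $2h\leq(1+2(q+1)/\eta)\,d\leq36d$ for every $q$, which gives $d\geq h/18$.

For the remaining claims we may assume that $q\geq25$ and $d\leq2h$. Suppose that $V_i$ has $x_ih$ vertices of the first color and $y_ih$ of the second. Put
\[ x=\sum_{i\geq1}x_i,\qquad y=\sum_{i\geq1}y_i,\qquad z=\sqrt{xy}. \]
By \eqref{eq:boundary} we have $x_i+y_i\leq4/\eta$, so
\[ (q+1)\sqrt{x_iy_i}\leq2(q+1)/\eta\leq13/4. \]
The eigenvalue bound implies that the number of edges between sets $S,S'$ of opposite colors differs from $(q+1)|S||S'|/h$ by at most $2\sqrt{q|S||S'|}$. We apply this inside $U$ and inside each $V_i$. Since $\sum\sqrt{x_iy_i}\leq z$, we find
\begin{equation}\label{eq:mixing}
e_\times/h\geq(q+1)z^2-bz,\qquad\text{where } b=4\sqrt q+13/4\leq5\sqrt q.
\end{equation}

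For Part~(1), note that $|V_0|/h=2-x-y\geq1-z^2$. If $z\leq b/q$, then \eqref{eq:fiber} gives $d/h\geq1-25/q$. If $z>b/q$, then \eqref{eq:fiber} and \eqref{eq:mixing} give $d/h\geq1+qz^2-bz\geq1$.

For Part~(2), the odd element preserves $U$ and exchanges the colors. Thus $x=y=z$ and $|V_0|/h=2-2z$. If $z\leq5/\sqrt q$, we are done by \eqref{eq:fiber}. Otherwise $(q+1)z\geq5\sqrt q+5/\sqrt q\geq b+2$. Then $e_\times/h\geq2z$ by \eqref{eq:mixing}, and so $d\geq2h$.
\end{proof}

\begin{corollary}\label{cor:lower}
All lower bounds in Theorems~\ref{thm:main} and~\ref{thm:rational} hold.
\end{corollary}

\begin{proof}
A congruence subgroup $\Gamma$ contains a torsion-free group $\Gamma(I)$. Applying Proposition~\ref{prop:lower}(1) to $\Gamma(I)$ and using \eqref{eq:cover}, we get $\gamma(X_\Gamma)\geq c_q\nu(\Gamma)$.

Now let $\Delta=\Gamma\cup w\Gamma$ be a group with $w$ odd. The torsion-free congruence subgroup $\Gamma'=\Gamma(I)\cap w\Gamma(I)w^{-1}$ is normal in $\Delta$. Pull back a map $X_\Delta\to\P^1_k$ to $X_{\Gamma'}$ and apply Proposition~\ref{prop:lower}(2). This gives $\gamma(X_\Delta)\geq(1-5/\sqrt q)\,2\nu(\Delta)$. For the curve $X_0^D(N)^+$ we have $2\nu(\Delta)=\nu_0$.
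\end{proof}

\section{Vector bundles attached to Shimura curves}\label{sec:bundles}

In this section $C$ has any genus. Fix a squarefree ideal $N$ prime to $D$, possibly $N=A$. Fix also a nonzero ideal $I\neq A$ that is prime to $D$ and divisible by $N$. Put
\[ Y=X_{\Gamma(I)},\qquad K=k(Y),\qquad\nu=\nu(\Gamma(I))=\frac{g(Y)-1}{q-1}. \]
Let $\cE_\bullet$ be the universal $\cD$-elliptic sheaf over $Y$, and let $\pi\colon C\times Y\to Y$ be the projection. For a bundle $E$ on $C\times Y$, we write $E_y$ for its fiber over $y\in Y(k)$ and $E_K$ for its generic fiber. For $x\in C(k)$, we write $E|_x$ for its restriction to $x\times Y=Y$. The \emph{degree} of $E$ means the degree of $E_y$.

\subsection{A family of bundles of rank two}

By Tsen's theorem, $B$ splits over $k(C)$. The order $\cD_k$ on $C_k$ is a matrix algebra locally at each point not above $D$, and it is an Iwahori order at each point above $D$.

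Let $P$ be a left $\cD_k$-module that is a vector bundle of rank $2$ on $C_k$. Since $\cD_k$ is hereditary, $P$ is locally projective over it. Thus $\cE_i\otimes_{\cD_k}P$ is a vector bundle of rank $2$. For a set $J$ of points of $C_k$ above $N$, define
\[ E_i(P,J)\subset\cE_i\otimes_{\cD_k}P \]
to be the subsheaf that equals $\cE_i^N\otimes_{\cD_k}P$ along $J\times Y$ and equals $\cE_i\otimes_{\cD_k}P$ elsewhere. Let $\cF$ be the family of all the bundles $E_i(P,J)$. It is stable under twisting by line bundles on $C_k$.

Let $\Sigma\subset C(k)$ consist of $\infty$ and the points above $DN$. For $x\in\Sigma$ and $E=E_i(P,J)$, define $E^x\in\cF$ as follows:
\begin{itemize}
\item if $x=\infty$, replace $i$ by $i-1$;
\item if $x$ lies above $D$, multiply $P$ by the radical of $\cD_k$ at $x$;
\item if $x$ lies above $N$ and $x\notin J$, add $x$ to $J$;
\item if $x\in J$, remove $x$ from $J$ and replace $P$ by $P(-x)$.
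\end{itemize}
These operations commute, and they satisfy $E(-x)\subset E^x\subset E$ and $(E^x)^x=E(-x)$. We call $E^x/E(-x)\subset E|_x$ the \emph{marked line} at $x$. Part~(3) of the next lemma shows that it is indeed a line. By Theorem~\ref{thm:moduli}, the isomorphism class of $E$ with its marked lines is invariant under $\Gamma_0(N)$.

\begin{lemma}\label{lem:family}
Let $E\in\cF$.
\begin{enumerate}
\item Up to isomorphism, every member of $\cF$ is obtained from $E$ by operations $E\mapsto E^x$ and a twist by a line bundle on $C_k$.
\item There are $E'\in\cF$ and a line bundle $\cB$ on $o\times Y$ fitting into an exact sequence
\begin{equation}\label{eq:shtuka}
0\longrightarrow\tw{E'}\longrightarrow E\longrightarrow\cB\longrightarrow0.
\end{equation}
The first map carries the pullbacks of the marked lines of $E'$ to the marked lines of $E$.
\item For $x\in\Sigma$, the quotient $\cQ_x=E/E^x$ is a line bundle of degree $0$ on $Y$. For every $x\in C(k)$, the bundle $E|_x$ has degree $0$ on $Y$.
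\end{enumerate}
\end{lemma}

\begin{proof}
(1) All the modules $P$ have the same generic fiber, namely the simple module over $M_2(k(C))$. Its $\cD_k$-stable lattices at a point $x$ are all homothetic if $x$ is not above $D$. They form a single chain if $x$ is above $D$.

(2) Since $k$ is perfect, $\tau$ is an automorphism of the scheme $C_k$. So if $E=E_i(P,J)$, we can choose $P'$ and $J'$ whose pullbacks are $P$ and $J$. Take $E'=E_{i-1}(P',J')$ and tensor the map $t$ with $P$. The cokernel has rank one by Morita equivalence at $o$. The map $t$ is an isomorphism along $\Sigma$, and it commutes with $j$, with $\cD$ and with the level structure. It therefore respects the marked lines.

(3) By Part~(2), each sheaf of the form $\cQ_x$ is the Frobenius pullback of another sheaf of this form. Its degree and the length of its torsion are therefore divisible by every power of $q$, so both are zero.

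At $\infty$ and above $N$, the rank of $\cQ_x$ is one by construction. Above a prime $\mathfrak p\mid D$, we have $\cQ_x=\cE_i\otimes_{\cD_k}M$ for a simple module $M$. The simple modules above $\mathfrak p$ correspond to the $\F_q$-embeddings into $k$ of the residue field of $\cD_{\mathfrak p}$, and $\tau$ permutes them transitively. So all these sheaves have the same rank. The two that belong to a given $x$ are the graded pieces of $E|_x$, so this rank is one.

Finally, $\deg E|_x$ does not depend on $x\in C(k)$. It is zero at $x=\infty$, where $E|_x$ is an extension of two line bundles of degree zero.
\end{proof}

\subsection{The determinant of cohomology}

Keep the notation of \eqref{eq:shtuka}, and let $o'\in C(k)$ be the point whose pullback under $\tau$ is $o$. We have inclusions
\[ \tw{E'}\subset E\subset(\tw{E'})(o)=\tw{(E'(o'))}. \]
They make $\cB$ a line subbundle of
\[ H=(\tw{E'})(o)/\tw{E'}=\Frob^*\bigl(E'(o')|_{o'}\bigr). \]
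The bundle $H$ has rank $2$ and degree $0$. As a Frobenius pullback, it carries a canonical connection $\nabla$. The next lemma is the Kodaira--Spencer isomorphism for $\cD$-elliptic sheaves (compare \cite[\S4]{LRS93}).

\begin{lemma}\label{lem:KS}
The $\cO_Y$-linear map $\cB\to(H/\cB)\otimes\Omega^1_Y$ induced by $\nabla$ is an isomorphism. In particular, $\deg\cB=g(Y)-1$, and the line $\cB_K\subset H_K$ is not horizontal.
\end{lemma}

\begin{proof}
Suppose that the map vanishes at $y\in Y(k)$. Let $\widetilde\cE_\bullet$ be the pullback of $\cE_\bullet$ along a nonzero tangent vector $\operatorname{Spec}k[\varepsilon]\to Y$ at $y$. The Frobenius of $k[\varepsilon]$ factors through $k$, so
\[ \tw{\widetilde\cE_{i-1}}=\tw{\cE_{i-1,y}}\otimes_kk[\varepsilon]. \]
This identification is the one that defines $\nabla$.

By Morita equivalence at $o$, the line $\cB\subset H$ determines $\widetilde\cE_i$ as a subsheaf of $\tw{\widetilde\cE_{i-1}}(o)$. This holds for all $i$ at once, since $j$ is an isomorphism away from $\infty$. By assumption the line is constant over $k[\varepsilon]$. We obtain $\cD$-linear isomorphisms
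\[ \widetilde\cE_i\cong\cE_{i,y}\otimes_kk[\varepsilon] \]
that reduce to the identity and commute with $j$. Their pullbacks under $\tau$ depend only on their reductions, so they commute with $t$ as well. The level structure is also constant, since $\iota=t\circ\tw{\iota}$. The deformation is thus trivial, which contradicts Theorem~\ref{thm:moduli}.

The formula for $\deg\cB$ follows from $\deg(H/\cB)=-\deg\cB$.
\end{proof}

We use the determinant of cohomology $\det R\pi_*$ of \cite{KM76}. It is multiplicative in exact sequences and commutes with base change.

\begin{proposition}\label{prop:degree}
For every $E\in\cF$, we have $\deg\det R\pi_*E=-\nu$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:family}(3), this degree is unchanged when $E$ is replaced by $E^x$ with $x\in\Sigma$, or by $E(\pm x)$ with $x\in C(k)$. By Lemma~\ref{lem:family}(1), it therefore takes a single value $\delta$ on $\cF$. Base change gives $\det R\pi_*\tw{E'}=\Frob^*\det R\pi_*E'$, which has degree $q\delta$. Now \eqref{eq:shtuka} and Lemma~\ref{lem:KS} give $\delta=q\delta+g(Y)-1$.
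\end{proof}

\subsection{Generic vanishing}

\begin{proposition}\label{prop:natural}
For every $E\in\cF$, at least one of $H^0(C_K,E_K)$ and $H^1(C_K,E_K)$ is zero.
\end{proposition}

\begin{proof}
Write $h^0$ and $h^1$ for the dimensions of cohomology on the generic fiber. Call a bundle \emph{special} if both are positive. Up to twist $\cF$ is finite, by Lemma~\ref{lem:family}(1), so $h^0+h^1$ is bounded on its special members. Suppose that special members exist, and choose one, $E$, for which $h^0+h^1$ is largest.

Take $E'$ as in \eqref{eq:shtuka}. Put $G^-=\tw{E'}$ and $G^+=\tw{(E'(o'))}$, so that $G^-\subset E\subset G^+$. Cohomology commutes with the field extension $\Frob\colon K\to K$. Hence $G^-$ and $G^+$ have the same $h^0$ and $h^1$ as the members $E'$ and $E'(o')$ of $\cF$. For the same reason, the image $W$ of
\[ H^0(C_K,G_K^+)\longrightarrow G^+_K/G^-_K=H_K \]
is the Frobenius pullback of a subspace, and so it is horizontal. The sections of $E_K$ are the sections of $G_K^+$ that map into $\cB_K$.

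If $\dim W\leq1$, then $W\cap\cB_K=0$ by Lemma~\ref{lem:KS}. Thus $h^0(G^-)=h^0(E)$, and $h^1(G^-)=h^1(E)+1$ by Riemann--Roch. If $\dim W=2$, then $h^0(G^+)=h^0(E)+1$, and $h^1(G^+)=h^1(E)$. In both cases $\cF$ has a special member with a larger value of $h^0+h^1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:push}
Let $E\in\cF$ satisfy $\chi(E_y)\geq0$. Then $R^1\pi_*E$ is a torsion sheaf, and
\[ \deg\pi_*E=\operatorname{length}(R^1\pi_*E)-\nu\geq-\nu. \]
\end{corollary}

\begin{proof}
Combine Propositions~\ref{prop:degree} and~\ref{prop:natural}.
\end{proof}

\section{Maps of low degree}\label{sec:maps}

By Corollary~\ref{cor:lower}, only the upper bounds remain to be proved. We keep the notation of Section~\ref{sec:bundles}.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $C$ have genus $g_C\geq1$ and take $N=A$. Raising the index $i$ by one raises the degree of $E_i(P,\varnothing)$ by one. So we can choose $E\in\cF$ of degree $2g_C-2$, that is, with $\chi(E_y)=0$.

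For $L\in\Pic^0(C_k)$, the bundle $E\otimes L$ belongs to $\cF$. By Proposition~\ref{prop:natural}, its generic fiber has no cohomology. The canonical section of $(\det R\pi_*(E\otimes L))^{-1}$, which is the theta function attached to $L$, is therefore nonzero. Its divisor $\Theta_L$ has degree $\nu$, and its support is
\[ \{y\in Y(k):H^0(C_k,E_y\otimes L)\neq0\}. \]
Each $\Theta_L$ is invariant under the finite group $G=\Gamma(1)/\Gamma(I)$. We write $\Theta$ for the divisor attached to the trivial line bundle.

\begin{lemma}\label{lem:theta}
For each $L\in\Pic^0(C_k)$ there is a $G$-invariant function $f_L\in K^\times$ with divisor $\Theta_L-\Theta$.
\end{lemma}

\begin{proof}
Let $\delta\colon Y\to\Pic_{C_k}$ be the morphism $y\mapsto\det E_y$. By Lemma~\ref{lem:family}(1), replacing $E$ by another member of $\cF$ changes $\delta$ by a translation. Take determinants in \eqref{eq:shtuka}. This shows that $(\mathrm{Fr}-1)\circ\delta$ is constant, where $\mathrm{Fr}$ is the Frobenius endomorphism of the Picard scheme of $C/\F_q$. The map $\mathrm{Fr}-1$ has finite fibers on each component of the Picard scheme, so $\delta$ is constant. By the seesaw principle, the line bundle $\det E|_x$ on $Y$ is independent of $x\in C(k)$.

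Twisting by a point $x$ multiplies the determinant of cohomology by $\det E|_x$. Hence twisting by a line bundle of degree zero leaves it unchanged, and $\Theta_L$ is linearly equivalent to $\Theta$.

The same construction with a Poincar\'e bundle shows that $L\mapsto\Theta_L$ is a morphism from $\Pic^0(C_k)$ to $|\Theta|$. This is the projective space of lines in the $G$-stable subspace $V=H^0(Y,\cO(\Theta))$ of $K$. The image lies in the fixed locus of $G$, which is the disjoint union of the projectivized eigenspaces of $V$. The image is connected, and it contains the line spanned by the function $1$. It therefore lies in the projectivization of $V^G$.
\end{proof}

Choose $y\in Y(k)$ outside $\Theta$. By Nagata's theorem \cite{Nag70}, a bundle of rank $2$ and degree $e$ on $C_k$ has a line subbundle of degree at least $(e-g_C)/2$. For $E_y$ this bound is $g_C/2-1>-1$. So $E_y$ contains a line bundle $L^{-1}$ of degree zero, and then $y$ lies in $\Theta_L$.

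For this $L$, the function $f_L$ is nonconstant and has degree at most $\nu$. It descends to a function on $Y/G=X_{\Gamma(1)}$ of degree at most $\nu/|G|=\nu(\Gamma(1))$. By \eqref{eq:cover}, we get $\gamma(X_\Gamma)\leq\nu(\Gamma)$ for every $\Gamma$ of finite index in $\Gamma(1)$. This proves Part~(1). In Part~(2), we have $\gamma(X_\Delta)\leq\gamma(X_\Gamma)\leq\nu(\Gamma)=2\nu(\Delta)$. \qed

\subsection{Proof of Theorem~\ref{thm:rational}}

Now let $C=\P^1$. There are no nontrivial line bundles of degree zero to twist by, so we use the marked lines instead. Let $E\in\cF$ have degree $0$. Proposition~\ref{prop:natural} has two consequences for $E$:
\begin{itemize}
\item The bundle $E_K$ is trivial, since $E_K(-\infty)$ has no cohomology. We may thus regard all marked lines of $E_K$ as lines in the plane $H^0(\P^1_K,E_K)$.
\item These lines are pairwise distinct, since $(E^x)^{x'}$ has degree $-2$ and so has no generic sections.
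\end{itemize}

\begin{proof}[Proof of Part~(1)]
Take $N=A$ in Section~\ref{sec:bundles}, and let $x\in C(k)$ lie above a prime $\mathfrak p\mid I$. The level structure identifies $E|_x$ with the constant bundle $P|_x\otimes_k\cO_Y$. By Corollary~\ref{cor:push}, the line bundle $\pi_*E^\infty$ has degree at least $-\nu$. The evaluation map $\pi_*E^\infty\to E|_x$ is nonzero because $E_K$ is trivial. It defines a map $Y\to\P(P|_x)$ of degree at most $\nu$.

This map is equivariant for $\cO^\times$. By strong approximation, the image of $\cO^\times$ in $\mathrm{GL}(P|_x)$ contains $\mathrm{SL}_2(A/\mathfrak p)$, which fixes no line. So the map is nonconstant.
\end{proof}

For the other two parts, let $N$ be as in the theorem. Then $m=|\Sigma|=\deg(DN)+1$ is at least $4$.

\begin{lemma}\label{lem:cross}
For every $E\in\cF$ of degree $0$, the cross-ratio of some four marked lines of $E_K$ does not lie in $k$.
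\end{lemma}

\begin{proof}
Suppose not. Then $E_K$ with its marked lines is the base change of a bundle with marked lines over $k$. By Lemma~\ref{lem:family}(1), the same holds for every member of $\cF$.

Choose $E_1\in\cF$ of degree $1$ and apply Lemma~\ref{lem:family}(2) to it. The resulting bundle $E'$ has degree $0$. Trivialize $E'_K$ so that its marked lines are defined over $k$, and pull back along $\tau$. This gives a basis $e_1,e_2$ of $\tw{E'_K}$ that induces a horizontal basis of $H_K$. We may assume that the marked line at $\infty$ is spanned by $e_1$. The marked lines at three other points $x_1,x_2,x_3\in\Sigma$ are then spanned by $z_je_1+e_2$, with distinct $z_1,z_2,z_3\in k$.

By Lemma~\ref{lem:KS}, the line $\cB_K$ is not defined over $k$. It is therefore spanned by $(ue_1+e_2)/(T-o)$ for some $u\in K\smallsetminus k$. The trivial bundle $(E_1^\infty)_K$ has the basis
\[ s_1=e_1,\qquad s_2=\frac{ue_1+e_2}{T-o}. \]
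Its marked line at $\infty$ is spanned by $s_2$. Its marked line at $x_j$ is spanned by $\zeta_js_1+s_2$, where $\zeta_j=(z_j-u)/(x_j-o)$. One cross-ratio of these four lines is
\[ \frac{\zeta_1(\zeta_2-\zeta_3)}{\zeta_2(\zeta_1-\zeta_3)}. \]
This is a nonzero rational function of $u$ with coefficients in $k$, and it vanishes at $u=z_1$. So it is not constant. Since $u$ is transcendental over $k$, the cross-ratio does not lie in $k$. This contradicts the first paragraph, applied to $E_1^\infty$.
\end{proof}

\begin{proof}[Proof of Part~(2)]
For $x\in\Sigma$, let $\phi_x\colon\pi_*E\to\cQ_x$ be the evaluation map. Its generic kernel is the marked line at $x$. For $x\neq x'$, the product $\phi_x\wedge\phi_{x'}$ is a nonzero section of
\[ (\det\pi_*E)^{-1}\otimes\cQ_x\otimes\cQ_{x'}. \]
This line bundle has degree at most $\nu$, by Lemma~\ref{lem:family}(3) and Corollary~\ref{cor:push}. So each cross-ratio
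\[ \frac{(\phi_{x_1}\wedge\phi_{x_2})(\phi_{x_3}\wedge\phi_{x_4})}{(\phi_{x_1}\wedge\phi_{x_3})(\phi_{x_2}\wedge\phi_{x_4})} \]
is a function of degree at most $2\nu$ on $Y$. These functions are invariant under $\Gamma_0(N)$, and one of them is nonconstant by Lemma~\ref{lem:cross}. It descends to a function of degree at most $2\nu_0$ on $X_0^D(N)$.
\end{proof}

\begin{proof}[Proof of Part~(3)]
Now $m$ is even. Let $E^\Sigma\subset E$ be the result of applying $E\mapsto E^x$ once for each $x\in\Sigma$. Put $\widehat E=E^\Sigma(\frac m2\infty)$, which is a member of $\cF$ of degree $0$.

Choose trivializations of $E_K$ and $\widehat E_K$. The inclusion $E^\Sigma\subset E$ is then given by a matrix $U(T)\in M_2(K[T])$ whose entries have degree at most $m/2$. We may assume that
\[ \det U=\prod_{x\in\Sigma,\ x\neq\infty}(T-x). \]
For $a,b\in k$ outside $\Sigma$, put
\[ \beta_{a,b}=\tr\bigl(U(a)U(b)^{-1}\bigr)\in K. \]
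We show that these functions descend to $X_0^D(N)^+$, that they have low degree, and that they are not all constant.

At a general point $y$, the value $\beta_{a,b}(y)$ depends only on the isomorphism class of the pair $E^\Sigma_y\subset E_y$. So $\beta_{a,b}$ descends to $X_0^D(N)$. By \eqref{eq:AL}, the involution $w_{DN}$ applies $E\mapsto E^x$ at each finite point of $\Sigma$ and then shifts the index so as to restore the degree. The shift is by $m-1$, which is odd. Hence $w_{DN}$ replaces the pair $E_y^\Sigma\subset E_y$ by a twist of the pair $E_y(-\Sigma)\subset E_y^\Sigma$. In other words, it replaces $U$ by its adjugate. Taking adjugates reverses products and preserves traces of $2\times2$ matrices, so $\beta_{a,b}$ is invariant under $w_{DN}$.

For the degree, let $e_a\colon\pi_*E\to E|_a$ and $\hat e_a\colon\pi_*\widehat E\to\widehat E|_a$ be the evaluation maps. Let $u_a\colon\widehat E|_a\to E|_a$ be induced by the inclusion. Since $a\notin\Sigma$, the map $u_a$ is an isomorphism on all of $Y$. We have $U(a)=e_a^{-1}u_a\hat e_a$, and so
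\[ \beta_{a,b}=\tr\bigl(e_a^{-1}u_a\hat e_a\,\hat e_b^{-1}u_b^{-1}e_b\bigr). \]
The poles of this function are bounded by the sum of the divisors of $\det e_a$ and $\det\hat e_b$. Each of these has degree at most $\nu$, by Lemma~\ref{lem:family}(3) and Corollary~\ref{cor:push}. Thus $\beta_{a,b}$ has degree at most $2\nu$ on $Y$, and degree at most $\nu_0$ on $X_0^D(N)^+$.

Suppose finally that every $\beta_{a,b}$ lies in $k$. Then $\tr(U(a)\adj U(b))$ is a polynomial in $a,b$ with coefficients in $k$. Regard the entries of $U$ as binary forms of degree $m/2$. At each $x\in\Sigma$, including $\infty$, the matrix $U(x)$ has rank one. Write $U(x)=v_xr_x$, with a column $v_x$ and a row $r_x$. Then $v_x$ spans the marked line of $E_K$ at $x$, and the kernel of $r_x$ is the marked line of $\widehat E_K$ at $x$. For distinct $x,x'\in\Sigma$, we get
\[ \det(v_x,v_{x'})\det(r_x,r_{x'})=\tr\bigl(U(x)\adj U(x')\bigr)\in k^\times. \]
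Take any four points of $\Sigma$. Let $\rho$ be the cross-ratio of the corresponding columns and $\hat\rho$ that of the corresponding rows. The last equation and the Pl\"ucker relation show that $\rho\hat\rho$ and $(1-\rho)(1-\hat\rho)$ lie in $k$. Since $k$ is algebraically closed, $\rho$ lies in $k$. This contradicts Lemma~\ref{lem:cross}.
\end{proof}

\section{Examples}\label{sec:examples}

For $A=\F_q[T]$, the genus formula of \cite{Pap09a} and the index of $\Gamma_0(N)$ in $\Gamma(1)$ give
\[ \nu_0=\frac1{(q-1)(q^2-1)}\prod_{\mathfrak p\mid D}\bigl(q^{\deg\mathfrak p}-1\bigr)\prod_{\mathfrak p\mid N}\bigl(q^{\deg\mathfrak p}+1\bigr). \]
Table~\ref{tab:examples} lists the upper bounds of Theorem~\ref{thm:rational} for trivial level and some discriminants of small degree. In each row $\Gamma(1)$ is torsion-free, so the genus is $1+(q-1)\nu_0$. The first row recovers the hyperelliptic curves of \cite{Pap09b}, with $w_D$ as the hyperelliptic involution. In the last two rows, the entry in the final column equals the gonality up to a factor $1+O(q^{-1/2})$.

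\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
degrees of the primes of $D$ & $g(X_0^D(1))$ & $\gamma(X_0^D(1))\leq$ & $\gamma(X_0^D(1)^+)\leq$\\ \hline\hline
$1,\,2$ & $q$ & $2$ & $1$\\ \hline
$2,\,2$ & $q^2$ & $2(q+1)$ & \\ \hline
$1,\,4$ & $q^3-q^2+q$ & $2(q^2+1)$ & $q^2+1$\\ \hline
$2,\,3$ & $q^3$ & $2(q^2+q+1)$ & $q^2+q+1$\\ \hline
\end{tabular}
\medskip
\caption{Upper bounds on geometric gonalities over $\F_q(T)$.}\label{tab:examples}
\end{table}

\begin{thebibliography}{HJJS22}

\bibitem[Abr96]{Abr96} D.~Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Internat. Math. Res. Notices (1996), no.~20, 1005--1011.

\bibitem[AK16]{AK16} O.~Amini and J.~Kool, \emph{A spectral lower bound for the divisorial gonality of metric graphs}, Int. Math. Res. Not. IMRN (2016), no.~8, 2423--2450.

\bibitem[Ber90]{Ber90} V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr., vol.~33, Amer. Math. Soc., 1990.

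\bibitem[BS97]{BS97} A.~Blum and U.~Stuhler, \emph{Drinfeld modules and elliptic sheaves}, in: Vector bundles on curves---new directions, Lecture Notes in Math., vol.~1649, Springer, 1997.

\bibitem[CKK15]{CKK15} G.~Cornelissen, F.~Kato, and J.~Kool, \emph{A combinatorial Li--Yau inequality and rational points on curves}, Math. Ann. \textbf{361} (2015), 211--258.

\bibitem[Dri77]{Dri77} V.~G. Drinfeld, \emph{Commutative subrings of certain noncommutative rings}, Funct. Anal. Appl. \textbf{11} (1977), 9--12.

\bibitem[Dri88]{Dri88} V.~G. Drinfeld, \emph{The proof of Petersson's conjecture for $\mathrm{GL}(2)$ over a global field of characteristic $p$}, Funct. Anal. Appl. \textbf{22} (1988), 28--43.

\bibitem[HJJS22]{HJJS22} M.~Harp, E.~Jackson, D.~Jensen, and N.~Speeter, \emph{A new lower bound on graph gonality}, Discrete Appl. Math. \textbf{309} (2022), 172--179.

\bibitem[Hau05]{Hau05} T.~Hausberger, \emph{Uniformisation des vari\'et\'es de Laumon--Rapoport--Stuhler et conjecture de Drinfeld--Carayol}, Ann. Inst. Fourier \textbf{55} (2005), 1285--1371.

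\bibitem[KM76]{KM76} F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli space of stable curves I: preliminaries on ``det'' and ``Div''}, Math. Scand. \textbf{39} (1976), 19--55.

\bibitem[LRS93]{LRS93} G.~Laumon, M.~Rapoport, and U.~Stuhler, \emph{$\mathcal D$-elliptic sheaves and the Langlands correspondence}, Invent. Math. \textbf{113} (1993), 217--338.

\bibitem[LSV05]{LSV05} A.~Lubotzky, B.~Samuels, and U.~Vishne, \emph{Ramanujan complexes of type $\tilde A_d$}, Israel J. Math. \textbf{149} (2005), 267--299.

\bibitem[MPSS]{MPSS} P.~Mercuri, O.~Padurariu, F.~Saia, and C.~Stirpe, \emph{Point counts, automorphisms, and gonalities of Shimura curves}, arXiv preprint, 2025.

\bibitem[Mor94]{Mor94} M.~Morgenstern, \emph{Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every prime power $q$}, J. Combin. Theory Ser. B \textbf{62} (1994), 44--62.

\bibitem[Nag70]{Nag70} M.~Nagata, \emph{On self-intersection number of a section on a ruled surface}, Nagoya Math. J. \textbf{37} (1970), 191--196.

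\bibitem[Pap09a]{Pap09a} M.~Papikian, \emph{Genus formula for modular curves of $\mathcal D$-elliptic sheaves}, Arch. Math. (Basel) \textbf{92} (2009), 237--250.

\bibitem[Pap09b]{Pap09b} M.~Papikian, \emph{On hyperelliptic modular curves over function fields}, Arch. Math. (Basel) \textbf{92} (2009), 291--302.

\bibitem[Poo07]{Poo07} B.~Poonen, \emph{Gonality of modular curves in characteristic $p$}, Math. Res. Lett. \textbf{14} (2007), 691--701.

\bibitem[Ray82]{Ray82} M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\end{thebibliography}

\end{document}
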